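\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Om}{\Omega^{\mathrm{spin}}}

\begin{document}

\title{Concordance of links of two nonorientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify links of two projective planes in the 4-sphere up to concordance. We also determine which links of two nonorientable surfaces, of any genus, are concordant to a trivial link.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=F_1\cup F_2$ be a smooth closed surface in $S^4$ with two numbered components, both nonorientable. We call $F$ a \emph{pair}. Two pairs $F$ and $F'$ are \emph{concordant} if there is a smooth proper embedding of $F\times I$ in $S^4\times I$ which runs from $F_i\times 0$ to $F_i'\times 1$ for $i=1,2$. A pair is \emph{trivial} if its components lie in disjoint balls and each is a connected sum of standard projective planes.

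Let $N=N_1\cup N_2$ be a tubular neighborhood of $F$, and let $X$ be the exterior. We write $\partial_iX$ for $X\cap N_i$, and $\pi$ for $\pi_1(X)$. The image of $\pi_1(\partial_iX)$ in $\pi$ is called a peripheral subgroup. It contains a meridian $\mu_i$. Let $e_i$ denote the normal Euler number of $F_i$. If $F_i$ is a projective plane, then $e_i=\pm2$ \cite{M}.

We write $\gamma_k\pi$ for the lower central series, with $\gamma_2\pi=[\pi,\pi]$. The generalized quaternion group of order $8d$ is
\[
Q_{8d}=\langle a,b \mid a^{2d}=b^2,\ bab^{-1}=a^{-1}\rangle .
\]

\begin{thm}\label{planes}
Let $F$ be a pair of projective planes. Either $\pi$ has a largest nilpotent quotient, which is $Q_{8d}$ for some $d\in\{1,2,4,8,\dots\}$, or $\pi$ maps onto the infinite dihedral group. In the second case put $d=\infty$.

Two pairs of projective planes are concordant if and only if they have the same $e_1$, $e_2$ and $d$.

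If $e_1=e_2$, then $d=\infty$ and $F$ is concordant to a trivial pair. If $e_1=-e_2$, then every value $d=1,2,4,\dots,\infty$ occurs.
\end{thm}

\begin{thm}\label{slice}
A pair of surfaces, of any genera, is concordant to a trivial pair if and only if each peripheral subgroup has image of order two in $\pi/\gamma_k\pi$ for all $k\ge2$.
\end{thm}

Concordance of connected surfaces in $S^4$ is understood. Kervaire \cite{K} showed that every 2-knot is slice. Blanl\oe il and Saeki \cite{BS} showed that connected nonorientable surfaces with the same genus and Euler number are concordant. Hellsten \cite{H} has recently treated surfaces in other 4-manifolds.

Much less is known for links. Whether every link of two 2-spheres is slice is an old problem; Cochran \cite{C} and Le Dimet \cite{LD} gave sufficient conditions and a translation into homotopy theory. Invariants of Milnor type obstruct concordances of orientable surface-links \cite{AMY}. Unoriented links were classified up to bordism, a much coarser relation, by Carter, Kamada, Saito and Satoh \cite{CKSS}. By their theorem, pairs with given Euler numbers fall into at most four bordism classes. Thus Theorem \ref{planes} gives infinitely many bordant pairs of projective planes, no two of which are concordant. We know of no earlier concordance classification for any type of two component surface-link.

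Both theorems will be deduced from Theorem \ref{main} below, which gives a necessary and sufficient condition for any two pairs to be concordant. We turn this condition into a list of classes only for projective planes. Our method does not settle the problem for 2-spheres.

The nonorientable case is accessible because $H_1(X)=(\BZ/2)^2$, so that a theorem of Taussky describes all the nilpotent quotients of $\pi$. This is explained in section two. For pairs of projective planes there remains one obstruction in $\BZ/2$, which we describe in section three. In section four we construct examples, and find an automorphism of $Q_{8d}$ which changes this obstruction. The surgery argument in section five is Kervaire's, carried out over a group in the manner of \cite{C,LD}.

\section{Nilpotent quotients of link groups}

By Alexander duality, $H_1(X)=(\BZ/2)^2$ with basis $\mu_1,\mu_2$, and $H_2(X)\cong H^1(F;\BZ)$. Let
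\[
\ell_i:\pi_1(\partial_iX)\to H_1(S^4\setminus F_i)=\BZ/2
\]
be the linking number with $F_i$. It is the coefficient of $\mu_i$ in $H_1(X)$.

A homomorphism of groups is \emph{2-connected} if it induces an isomorphism on $H_1$ and a surjection on $H_2$. By Stallings' theorem \cite{St}, it then induces isomorphisms on all lower central quotients. We write $D_\infty$ for $\BZ/2*\BZ/2$.

\begin{prop}\label{group}
Let $\pi$ be a finitely generated group with $H_1(\pi)=(\BZ/2)^2$. There is a 2-connected surjection $\pi\to G$, where $G$ is as follows. If the lower central series of $\pi$ stabilizes, $G$ is the largest nilpotent quotient of $\pi$, and is a dihedral, semidihedral or generalized quaternion 2-group. Otherwise $G=D_\infty$.
\end{prop}

Here we count $(\BZ/2)^2$ as dihedral.

\begin{proof}
Each $\pi/\gamma_k\pi$, $k\ge2$, is a finite 2-group with abelianization $(\BZ/2)^2$. By Taussky's theorem \cite{Ta}, \cite[Theorem 5.4.5]{G}, such a group is dihedral, semidihedral or generalized quaternion. If $\gamma_k\pi=\gamma_{k+1}\pi$, the exact sequence
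\[
H_2(\pi)\to H_2(\pi/\gamma_k\pi)\to\gamma_k\pi/\gamma_{k+1}\pi
\]
shows that the quotient map is 2-connected.

Otherwise these quotients have unbounded order. Each has a cyclic subgroup of index two. So one of the three subgroups of index two in $\pi$, say $K$, maps onto $\BZ$. Since $H_1(\pi;\BQ)=0$, the group $\pi/K$ acts by $-1$ on $H_1(K;\BQ)$. Thus the kernel of $K\to\BZ$ is normal in $\pi$, and the quotient is $D_\infty$. This quotient map is 2-connected, as $H_1(D_\infty)=(\BZ/2)^2$ and $H_2(D_\infty)=0$.
\end{proof}

When $\pi$ is the group of a pair $F$, we denote this $G$ by $G(F)$. If $W$ is the exterior of a concordance, then both $X\to W$ and $X'\to W$ are homology equivalences, and so are 2-connected on fundamental groups. Thus $G(F)$ is a concordance invariant. The group of a trivial pair is $D_\infty$, and its peripheral subgroups are the two free factors.

Now suppose that $F$ is a pair of projective planes. Then $\partial_iX$ is the space form $Q_8\backslash S^3$, with an orientation determined by the sign of $e_i$, and $\mu_i$ has order four in $\pi_1(\partial_iX)=Q_8$ \cite{Pr}. Let $\lambda_i$ generate $\ker\ell_i$, which is cyclic of order four. The elements $\mu_i$ and $\lambda_i$ generate $\pi_1(\partial_iX)$. Each is defined up to inversion, and the four choices of $(\mu_i,\lambda_i)$ are conjugate.

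\begin{prop}\label{periph}
Let $F$ be a pair of projective planes, and let $\rho:\pi\to G=G(F)$ be a 2-connected surjection. One of the following holds.
\begin{enumerate}
\item $G=D_\infty$, and each peripheral subgroup has image of order two.
\item $G=Q_{8d}$ with $d$ a power of two, and $e_1=-e_2$.
\end{enumerate}
In the second case, after composing with an automorphism of $G$, we have $\rho(\mu_1)= b$ and $\rho(\mu_2)=ab$ in $H_1(G)$. For any $\rho$ normalized in this way, the images of $(\mu_1,\lambda_1)$ and of $(\mu_2,\lambda_2)$ are conjugate, respectively, to
\[
\begin{cases}
(b,ab)\ \text{ and }\ (ab,b), &\text{if } d=1,\\
(b,a^d)\ \text{ and }\ (ab,a^d), &\text{if } d\ge2 .
\end{cases}
\]
\end{prop}

\begin{proof}
Finite subgroups of $D_\infty$ have order at most two. So we may suppose that $G$ is finite. As $H_2(X)=0$, we have $H_2(\pi)=0$ and $H_2(G)=0$. A dihedral 2-group has $H_2=\BZ/2$, so $G$ is semidihedral or generalized quaternion. In either case $G$ has a faithful two dimensional complex representation. Let
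\[
c\in H^4(G;\BZ)=\operatorname{Hom}(H_3(G),\BQ/\BZ)
\]
be its second Chern class. Since $\rho$ is defined on $X$,
\begin{equation}\label{sum}
c[\partial_1X]+c[\partial_2X]=0 .
\end{equation}
If $\rho(\mu_i)$ has order four, then $\rho$ is injective on $\pi_1(\partial_iX)$. Our representation then restricts to the unique faithful two dimensional representation of $Q_8$, whose second Chern class generates $H^4(Q_8;\BZ)=\BZ/8$. So $c[\partial_iX]$ has order eight, and depends only on $e_i$. If $\rho(\mu_i)$ has order two, the restriction of $\rho$ factors through $(\BZ/2)^2$, and $4c[\partial_iX]=0$.

In a semidihedral group, the three nontrivial cosets of the commutator subgroup consist of elements of order two, of order four, and of order at least eight. The meridians lie in two different nontrivial cosets. So one would have order two and the other order four, contrary to Equation \ref{sum}. Thus $G=Q_{8d}$. Its only involution lies in the commutator subgroup, so both meridians have order four. Equation \ref{sum} now gives $e_1=-e_2$.

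If $d=1$, we can normalize $\rho$ because $\operatorname{Aut}(Q_8)$ acts transitively on the bases of $H_1(Q_8)$. Then $\rho(\lambda_i)$ is determined up to inversion, as it has order four and $\ell_i(\lambda_i)=0$.

Let $d\ge2$. The odd powers of $a$ have order at least eight. So the meridians lie in the cosets $\langle a^2\rangle b$ and $\langle a^2\rangle ab$. Each of these is a conjugacy class, and an automorphism interchanges them. Thus we can normalize $\rho$. After a conjugation $\rho(\mu_1)=b$. Then $\rho(\lambda_1)$ inverts $b$, so it is $a^{\pm d}$ or $a^{\pm d}b$. The latter is homologous to $b$, and is excluded by $\ell_1(\lambda_1)=0$. Conjugation by $b$ adjusts the sign. The second component is treated in the same way.
\end{proof}

An \emph{identification} of two pairs $F$ and $F'$ will mean an isomorphism of disk bundles $\varphi:N\to N'$, covering a diffeomorphism $F\to F'$, which preserves the numbering and preserves the orientations and spin structures inherited from $S^4$.

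\begin{prop}\label{ident}
If $F_i$ and $F_i'$ have the same genus and Euler number for $i=1,2$, then there is an identification which preserves $\ell_1$ and $\ell_2$.
\end{prop}

\begin{proof}
By \cite{BS}, the connected surfaces $F_i$ and $F_i'$ are concordant. The normal bundle of a concordance gives an isomorphism $N_i\to N_i'$. The orientation and spin structure extend over $S^4\times I$, and $\ell_i$ extends over the exterior of the concordance. We do this separately for each $i$.
\end{proof}

\section{Spin bordism of quaternion groups}

Let $Q=Q_{8d}$, with $d$ a power of two. We identify $(x_1,x_2)\in\BC^2$ with the quaternion $x_1+x_2j$, and let $Q$ act by left multiplication:
\[
ax=e^{\pi i/2d}\,x,\qquad b(x_1,x_2)=(-\bar x_2,\bar x_1).
\]
We also write $a$ for the number $e^{\pi i/2d}$. Put $B=Q\backslash S^3$.

Let $M$ be a closed spin 4-manifold with a map $f:M\to B$. The preimage of a regular value is a 1-manifold with a normal framing, and so with a spin structure. Let
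\[
\kappa(M,f)\in\Om_1=\BZ/2
\]
be its class. It counts the components whose spin structure does not bound. This defines a homomorphism $\kappa:\Om_4(B)\to\BZ/2$.

The group $\Om_4(BQ)$ was computed by Teichner \cite{Te}. We give a direct proof of the description which we need.

\begin{prop}\label{kappa}
The map $\Om_4(B)\to\Om_4(BQ)$ is onto, and $\kappa$ descends to $\Om_4(BQ)$. An element of $\Om_4(BQ)$ is zero if and only if its signature and $\kappa$ are zero.
\end{prop}

\begin{proof}
Up to homotopy, $B$ is the sphere bundle of the spin vector bundle $EQ\times_Q\BC^2$ over $BQ$. So there is a Gysin sequence
\[
\Om_1(BQ)\to\Om_4(B)\to\Om_4(BQ)\to\Om_0(BQ)=\BZ .
\]
The last map evaluates the Euler class, which is torsion, so this map is zero. The image of the first map is generated by the mapping tori $M_g$ of the elements $g\in Q$ acting on $S^3$, each with either spin structure.

The map $M_g\to B$ factors through $\langle g\rangle\backslash S^3$, which covers $B$ with even degree. So $\kappa(M_g)$ is a sum of an even number of equal terms, and vanishes. This proves the first assertion.

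By the Atiyah--Hirzebruch spectral sequence, the elements of signature zero in $\Om_4(B)$ form a group of order at most $|H_3(B;\BZ/2)|\cdot|H_2(B;\BZ/2)|=8$. Give $S^1$ its nonbounding spin structure. Then $\kappa(B\times S^1)=1$. So the subgroup $K\subset\Om_4(B)$ where both the signature and $\kappa$ vanish has order at most four. It contains $M_a$ and $M_b$, which we equip with the spin structures pulled back by the coverings $M_g\to B\times S^1$. It suffices to show that these two elements generate $K$.

For $h\in Q$, choose a knot in $B$ representing $h$, framed so that its spin structure does not bound. The Arf invariant of the preimage of this knot defines a homomorphism $A_h:\Om_4(B)\to\Om_2=\BZ/2$. In $M_g$ the preimage is a union of tori, one for each double coset in $\langle h\rangle\backslash Q/\langle g\rangle$. Each covers a torus with the translation invariant spin structure, and so has Arf invariant one. Counting double cosets, we find
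\[
A_a(M_a)=0,\qquad A_a(M_b)=A_b(M_a)=1 .
\]
Thus $M_a$ and $M_b$ generate a subgroup of order at least four.
\end{proof}

\section{Pairs with quaternion group}

Let $h(x)=|x_1|^2-|x_2|^2$. Then $h(ax)=h(x)$ and $h(bx)=-h(x)$. Choose a smooth function $\chi:[-1,1]\to[0,1]$ which is $1$ near $0$ and is $0$ near $\pm1$. Define
\[
\tilde Z=\{(x,t,w)\in S^3\times[-1,1]\times\BC \ :\ w^d=t+i\chi(t)h(x)\}.
\]
This is the $d$-fold cyclic cover of $S^3\times[-1,1]$ branched along the Clifford torus $\{h=0,\ t=0\}$. By van Kampen's theorem, the fundamental group of the complement of this torus is infinite cyclic, generated by a meridian. So $\tilde Z$ is simply connected.

The group $Q$ acts freely on $\tilde Z$ by
\[
a(x,t,w)=(ax,t,a^4w),\qquad b(x,t,w)=(bx,t,\bar w).
\]
Let $Z=Q\backslash\tilde Z$. Thus $\pi_1(Z)=Q$.

\begin{prop}\label{model}
$Z$ is the exterior of a pair of projective planes in $S^4$, with meridians $b$ and $ab$.
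\end{prop}

\begin{proof}
Over each of $t=1$ and $t=-1$ lie $d$ copies of $S^3$, which $Q$ permutes transitively. The copy $\{t=1,\ w=1\}$ has stabilizer $\langle a^d,b\rangle$. The copy $\{t=-1,\ w=a^2\}$ has stabilizer $\langle a^d,ab\rangle$. Both stabilizers are isomorphic to $Q_8$.

Let $H$ be one of them, and let $m$ be $b$ or $ab$ accordingly. The circle subgroup $U$ of $S^3$ through $m$ is normalized by $H$. So
\[
H\backslash S^3\to HU\backslash S^3\cong\BR P^2
\]
is a circle bundle whose fiber represents $m$. Attach the two associated disk bundles to $Z$, and call the resulting closed manifold $\Sigma$. Since $b$ and $ab$ generate $Q$, the manifold $\Sigma$ is simply connected.

Right multiplication of $x$ by $e^{i\theta}$ preserves $h$. It defines a free circle action on $\tilde Z$ which commutes with $Q$. It follows that $Z$ has Euler characteristic zero, and $\Sigma$ has Euler characteristic two. Thus $\Sigma$ is a homotopy 4-sphere. Right multiplication acts on our two circle bundles by bundle maps, so the action extends over $\Sigma$. By work of Fintushel \cite{F} and Pao \cite{P}, together with the three dimensional Poincar\'e conjecture, a homotopy 4-sphere with a nontrivial smooth circle action is diffeomorphic to $S^4$. The zero sections form the required pair.
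\end{proof}

For $d=1$ this is the familiar pair of linked standard projective planes, which appears in Yoshikawa's table \cite{Y}. By Proposition \ref{periph}, the two Euler numbers are opposite for every $d$. Taking mirror images, we obtain both $(e_1,e_2)=(2,-2)$ and $(e_1,e_2)=(-2,2)$.

Let $\alpha$ be the automorphism of $Q$ with $\alpha(a)=a^5$ and $\alpha(b)=b$. Let $f:Z\to B$ be induced by $(x,t,w)\mapsto x$. It gives the identity on $Q$.

\begin{prop}\label{flip}
Suppose $d\ge2$. There is a map $f':Z\to B$ which induces $\alpha$ and agrees with $f$ near $\partial Z$, such that
\[
\kappa(Z\cup_\partial -Z,\ f\cup f')=1
\]
for every spin structure on the double of $Z$.
\end{prop}

\begin{proof}
Put $g(x)=(ix_1x_2)^3$. Then $g(ax)=a^6g(x)$ and $g(bx)=\overline{g(x)}$. For small $\epsilon>0$, define $\Phi=(\Phi_1,\Phi_2):\tilde Z\to\BC^2$ by
\[
\Phi(x,t,w)=wx+\epsilon\,\chi(t)\,g(x)\,bx .
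\]
As $b$ is antilinear, we have $\Phi(q\xi)=\alpha(q)\Phi(\xi)$ for $q=a$ and $q=b$, and so for all $q\in Q$. The vectors $x$ and $bx$ form a unitary basis. If $w=0$, then $t=h(x)=0$, and so $\chi(t)g(x)\ne0$. Thus $\Phi$ never vanishes. Let $f'$ be induced by $\Phi/|\Phi|$. Near $t=\pm1$ we have $\chi=0$, and $w/|w|$ is a power of $a$. So $f'=f$ there.

We calculate $\kappa$ at the point $y=[(1,0)]$ of $B$. The calculation will show that $y$ is a regular value. We may identify $f^{-1}(y)$ with the subset $\{x=(1,0)\}$ of $\tilde Z$, and $f'^{-1}(y)$ with the subset $\{\Phi_2=0,\ \Phi_1>0\}$. We have
\begin{equation}\label{factor}
\Phi_2=x_2w',\qquad\text{where}\qquad w'=w-i\epsilon\,\chi(t)\,|x_1|^2x_1^2x_2^2 .
\end{equation}
The two factors have no common zero, since $w\neq0$ when $x_1x_2=0$. So the preimage of $y$ in the double has two disjoint parts.

The first part is where $x_2=0$. The image of $\{x_2=0\}$ in $Z$ is an annulus, whose double is a torus $T$. Let $C\subset B$ be the image of the circle $\{x_2=0\}$. By Equation \ref{factor}, the map $f\cup f'$ is transverse to $C$ along $T$. Its restriction $T\to C$ is given by $x_1$ on one half and by $wx_1/|w|$ on the other, and so is a fibration.

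The fiber over $y$ consists of $d$ arcs in each half. To see how they are joined, consider the function $s=x_1^{-4}w/|w|$, which is invariant under $a$. At $t=1$, it labels the ends of the arcs by the $d$ powers of $a^4$. As $t$ goes from $1$ to $-1$, the argument of $w$ increases by $\pi/d$. Along an arc in the first half $s=w/|w|$, and $s$ is multiplied by $a^2$. Along an arc in the second half $s=(w/|w|)^5$, and $s$ is multiplied by $a^{10}$. A round trip thus multiplies the label by $a^8$. Since $d$ is even, the fiber consists of exactly two circles. Moving $y$ once around $C$ carries one of these circles to the other, through framed circles. Hence the first part contributes zero to $\kappa$.

The second part lies in the second half, where $w'=0$. There $|w|\le\epsilon$, so $t$ and $h(x)$ are small. With $\theta_k=\arg x_k$, we may use $(\theta_1,\theta_2,w)$ as coordinates on this region of $\tilde Z$. For small $\epsilon$ we may also use $(\theta_1,\theta_2,w')$, and the two systems of coordinates are isotopic. On $\{w'=0\}$, we have
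\[
\Phi_1=w/\bar x_1,\qquad \arg\Phi_1=\frac\pi2+3\theta_1+2\theta_2 .
\]
So the second part is a single circle, of slope $(2,-3)$ on the torus $\{w'=0\}$. By Equation \ref{factor}, its normal framing is given, up to homotopy, by
\[
(3\,d\theta_1+2\,d\theta_2,\ e^{i\theta_2}dw').
\]
This differs by three twists from the constant framing $(3\,d\theta_1+2\,d\theta_2,\ dw')$.

Now translate the circle, with the constant framing, to a small positive real value of $w$. It becomes a $(2,-3)$ torus knot on the Clifford torus in a lift of $S^3\times\{t\}$, with $t>0$, framed by the torus and the $t$ direction. This framing differs from the Seifert framing by six twists. As $S^3$ has only one spin structure, the constant framing gives the bounding spin structure. The actual framing therefore gives the nonbounding one, and the second part contributes one to $\kappa$.
\end{proof}

\section{Main results}

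Let $\varphi$ be an identification of $F$ and $F'$. We form the closed 4-manifold
\[
M_\varphi=X\cup(\partial N\times I)\cup_\varphi -X' .
\]
It has spin structures which extend those of $X$ and $X'$. We call these \emph{admissible}. Changing an admissible spin structure by the class in $H^1(M_\varphi;\BZ/2)$ dual to $\partial_1X$ gives another. The intersection forms of $X$ and $X'$ vanish, so $M_\varphi$ has signature zero.

\begin{thm}\label{main}
Let $F$ and $F'$ be pairs, and let $G=G(F)$. Then $F$ and $F'$ are concordant if and only if there are an identification $\varphi$, an admissible spin structure, and a map $M_\varphi\to BG$, such that
\begin{enumerate}
\item the induced maps $\pi_1(X)\to G$ and $\pi_1(X')\to G$ are 2-connected, and
\item $M_\varphi$ represents zero in $\Om_4(BG)$.
\end{enumerate}
If $G=D_\infty$, the second condition always holds.
\end{thm}

\begin{proof}
The exterior $W$ of a concordance is a spin manifold whose boundary is some $M_\varphi$. Proposition \ref{group}, applied to $\pi_1(W)$, gives the required map.

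Conversely, let $M_\varphi$ bound a spin 5-manifold $W$ over $BG$. By surgeries in dimensions zero and one, we may assume that $W$ is connected and $\pi_1(W)=G$. Put
\[
V=W\cup_{\partial N\times I}(N\times I).
\]
This is a spin cobordism from $S^4$ to $S^4$. It contains a copy of $F\times I$ which joins $F$ to $F'$. The group $\pi_1(V)$ is the quotient of $G$ by the meridians. It is perfect by (1), and it is solvable. So $V$ is simply connected.

We claim that $\pi_2(W)\to H_2(V)$ is onto. By excision,
\[
H_2(V)\cong H_2(V,S^4)\cong H_2(W,X).
\]
As $H_1(X)\to H_1(W)$ is an isomorphism, this is the cokernel of $H_2(X)\to H_2(W)$. Hopf's sequence $\pi_2(W)\to H_2(W)\to H_2(G)\to0$ is exact, and $H_2(X)\to H_2(G)$ is onto by (1). The claim follows.

Thus every class in $H_2(V)$ is represented by a 2-sphere embedded in the interior of $W$. Its normal bundle is trivial, as $W$ is spin. Surgery on this sphere leaves $\partial W$ and $\pi_1(W)$ unchanged, and $W$ remains spin. So the claim continues to hold after any number of such surgeries.

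Cap off $V$ with two balls. Kervaire and Milnor \cite[Lemmas 5.6--5.8]{KM} describe the effect of a surgery on any framed 2-sphere in a closed simply connected 5-manifold. If the sphere generates an infinite cyclic summand of $H_2$, the surgery removes this summand. If $H_2$ is finite and the sphere is not null-homologous, the surgery strictly decreases the order of the torsion subgroup. Using these two steps alternately, with spheres in $W$, we make $H_2(V)=0$.

The capped manifold is now a homotopy 5-sphere, and so is diffeomorphic to $S^5$ \cite{Sm}. By the disk theorem, there is a diffeomorphism $V\to S^4\times I$ which is the given identification on both ends. The image of $F\times I$ is a concordance.

Finally, $BD_\infty=\BR P^\infty\vee\BR P^\infty$, and the reduced spin bordism of $\BR P^\infty$ in dimension four is $\Omega_3^{\mathrm{Pin}^-}=0$ \cite{KT}. So $\Om_4(BD_\infty)$ is detected by the signature.
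\end{proof}

Note that two homomorphisms $\pi_1(X)\to G$ and $\pi_1(X')\to G$ come from a map $M_\varphi\to BG$ as soon as, for each $i$, their restrictions to $\partial_iX$ and $\partial_iX'$ correspond under $\varphi$ up to conjugacy.

\begin{proof}[Proof of Theorem \ref{slice}]
In the exterior of a concordance, $\partial_iX$ is homotopic to $\partial_iX'$. So the condition is necessary by Stallings' theorem.

Suppose that it holds. If $G=G(F)$ were finite, it would be generated by two involutions, the images of the meridians. So it would be dihedral, and $H_2(G)\ne0$. On the other hand, $H_2(\partial X)\to H_2(X)$ is onto, by the Mayer--Vietoris sequence for $S^4=X\cup N$. Each map $H_2(\partial_iX)\to H_2(G)$ factors through $H_2(\BZ/2)=0$. This contradicts the 2-connectedness of $\pi\to G$.

Thus $G=D_\infty$. This group is residually nilpotent, so each peripheral subgroup has image of order two in $G$. The two meridians are independent in $H_1(G)$. After an automorphism of $G$, the map $\pi_1(\partial_iX)\to G$ is therefore conjugate to $\ell_i$ followed by the inclusion of the $i$th free factor.

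By \cite{M}, there is a trivial pair $F'$ with the same genera and Euler numbers as $F$. Its peripheral homomorphisms have the same description. We now apply Theorem \ref{main}, with the identification given by Proposition \ref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planes}]
Propositions \ref{group} and \ref{periph} show that $d$ is defined, and that $d=\infty$ when $e_1=e_2$. We have seen that $d$ is a concordance invariant, and so are the Euler numbers. Trivial pairs and the pairs of Proposition \ref{model} realize all the stated values.

If $d=\infty$, then $\pi$ and $D_\infty$ have the same lower central quotients. By Proposition \ref{periph} and Theorem \ref{slice}, $F$ is concordant to the trivial pair with its Euler numbers.

Let $d$ be finite. Let $F'$ be the pair with exterior $Z$ which has the same $e_1$, $e_2$ and $d$ as $F$. It remains to show that $F$ is concordant to $F'$. Choose $\varphi$ by Proposition \ref{ident}. It takes $\mu_i$ and $\lambda_i$ to the corresponding elements for $F'$, up to inversion. By Proposition \ref{periph}, a normalized surjection $\pi\to Q$ is induced by a map $u:X\to BQ$ which agrees on the boundary with $f:Z\to B\to BQ$. Fix an admissible spin structure. By Proposition \ref{kappa} and Theorem \ref{main}, we are done if $\kappa(M_\varphi,u\cup f)=0$. So suppose that this invariant is one.

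If $d=1$, lift $u\cup f$ to a map $M_\varphi\to B$. Its restriction to $\partial_1X$ induces an isomorphism of fundamental groups. Since the fundamental classes generate $H_3(Q_8)=\BZ/8$, this restriction has odd degree. So the preimage of a regular value meets $\partial_1X$ an odd number of times. Changing the spin structure by the class dual to $\partial_1X$ then makes $\kappa$ zero.

If $d\ge2$, we replace $f$ by the map $f'$ of Proposition \ref{flip}. This is allowed, since $f'=f$ on $\partial Z$ and $\alpha$ is an automorphism. The difference of $[M_\varphi,u\cup f]$ and $[M_\varphi,u\cup f']$ is represented, up to sign, by the double of $Z$ with the map $f\cup f'$. Thus $\kappa(M_\varphi,u\cup f')=0$.

In both cases Theorem \ref{main} gives a concordance.
\end{proof}

\section{Some consequences}

\subsection{Linked projective planes}
Say that a projective plane $P$ \emph{links} a disjoint projective plane $P'$ if the generator of $\pi_1(P)$ is nonzero in $H_1(S^4\setminus P')$. The element $\lambda_i$ projects to the generator of $\pi_1(F_i)$. So, by Proposition \ref{periph}, the components of a pair link if and only if $d=1$. Thus every linked pair is concordant to the standard linked pair or its mirror image.

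Moreover, in a link of any number of projective planes, each component links at most one other. Indeed, if $P$ linked both $F_1$ and $F_2$, then $\pi_1(P)$ would give an involution in $G(F_1\cup F_2)$ with homology class $\mu_1+\mu_2$. The involution in $Q_{8d}$ is null-homologous, and the elements of $D_\infty$ in this class have infinite order.

\subsection{Links of 2-spheres}
Take any link of two 2-spheres, and form the connected sum of each component with a standard projective plane. Each peripheral subgroup of the resulting pair lies in the image of the group $\BZ/2$ of the standard summand. By Theorem \ref{slice}, the pair is concordant to a trivial pair. So any obstruction to slicing a link of two 2-spheres is destroyed by adding one crosscap to each component.

\subsection{Higher genus}
Fix the two genera, the two Euler numbers, and a finite group $G$. Then the pairs with these data and with $G(F)=G$ fall into finitely many concordance classes.

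To see this, choose for each such pair a 2-connected map $\pi\to G$, and an orientation preserving isomorphism of its neighborhood with a fixed $N$. There are finitely many spin structures on $N$, and finitely many homotopy classes of maps $\partial N\to BG$. Consider the pairs which give the same spin structure and the same class. Glue each of their exteriors to one fixed exterior among them. This gives an element of signature zero in $\Om_4(BG)$, and there are finitely many such elements. Two pairs which give the same element are concordant by Theorem \ref{main}.

\end{document}
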